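\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=23mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\title{Seven hyperbolic limit cycles in Zeeman's class 26\\ and six in class 28}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Wang, Shao and Dai proved by interval arithmetic that a three-dimensional
competitive Lotka--Volterra system can have nine limit cycles in Zeeman's
class~27 and five in each of classes~26 and~28. We raise the bound for class~26
to seven and the bound for class~28 to six. All the cycles are hyperbolic, the
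interaction matrices can be taken rational, and the proofs use no computer. The
cycles bifurcate from a period annulus on the critical manifold of a slow--fast
system. Sign changes of the Melnikov function are detected through the poles and
zeros of its Laplace transform. The bound of nine for all classes together is
not improved.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

A Lotka--Volterra model of three competing species with a coexistence state can
be scaled so that this state is $\mathbf 1=(1,1,1)$. It then reads
\begin{equation}\label{eq:lv}
 \dot x_i=x_i\sum_{j=1}^3a_{ij}(1-x_j),\qquad A=(a_{ij}),\qquad a_{ij}>0 .
\end{equation}
Hirsch \cite{Hirsch} showed that its long-term dynamics take place on an
invariant surface, the carrying simplex. Zeeman \cite{Zeeman} sorted the generic
systems into 33 classes according to the flow near the boundary of that surface.
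Only classes 26--31 contain systems with limit cycles \cite{Zeeman,DZ}. We write
$H_j$ for the supremum of the number of limit cycles over class~$j$.

The problem of finding these numbers goes back to Hofbauer and So \cite{HS}, who
gave an example with two cycles. Gyllenberg and Yan \cite{GY} conjectured that
five are possible. Four cycles were found in class~26 by Yu, Han and Xiao
\cite{YHX} and in class~28 by Hu, Lu and Luo \cite{HLL}. Wang, Shao and Dai
\cite[Theorems~1 and~2]{WSD} then settled the conjecture by proving
\[
 H_{26}\ge5,\qquad H_{27}\ge9,\qquad H_{28}\ge5,\qquad H_{29}\ge6,
\]
and Li, Tian and Yu \cite{LTY} gave a second system in class~27 with nine
cycles. Both papers locate weak foci of high order by validated numerics. We
improve two of the four bounds above.

\begin{theorem}[Seven limit cycles in class 26]\label{thm:26}
There is a matrix $A\in\mathbb Q_{>0}^{3\times3}$ in Zeeman's class~26 for which
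\eqref{eq:lv} has at least seven hyperbolic limit cycles in $\mathbb R^3_{>0}$,
three attracting and four of saddle type. Thus $H_{26}\ge7$.
\end{theorem}

\begin{theorem}[Six limit cycles in class 28]\label{thm:28}
There is a matrix $A\in\mathbb Q_{>0}^{3\times3}$ in Zeeman's class~28 for which
\eqref{eq:lv} has at least six hyperbolic limit cycles in $\mathbb R^3_{>0}$,
three attracting and three of saddle type. Thus $H_{28}\ge6$.
\end{theorem}

Both conclusions are open conditions on $A$, so it suffices to find real
matrices. Ours come from a limiting argument, and we do not give numerical
entries. We have not found a system with ten cycles.

We recall how the two classes are recognized (\cite{Zeeman}; the inequalities
are also listed in \cite[Table~1]{GJNY}). Let $E_i$ be the equilibrium on the
$x_i$-axis, and let $\lambda_{ij}$ be the growth rate of species $j$ at $E_i$.
Suppose that
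\begin{equation}\label{eq:class}
 \det A>0,\qquad \lambda_{12}>0>\lambda_{21},\qquad
 \lambda_{31}>0>\lambda_{32},\qquad \lambda_{23}<0 .
\end{equation}
Then $A$ is in class~26 if $\lambda_{13}>0$ and in class~28 if $\lambda_{13}<0$.
The inequalities required at the two-species equilibria follow from $\det A>0$,
because the absent species grows there at the rate $\det A$ divided by the
principal minor of the two species present.

\section{A slow center, its Melnikov function, and parameter selection}
\label{sec:method}

In place of computing focal values, we perturb a whole period annulus.
Bifurcation from Darboux centers of three-dimensional Lotka--Volterra systems was
studied by Bobie\'nski and \.Zo{\l}\c adek \cite{BZ}. Novikov \cite{Novikov} used
Mellin transforms of pseudo-Abelian integrals to bound their number of zeros from
above. Here the center lies on the critical manifold of a singular perturbation
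problem, and the transform is used for a lower bound.

\subsection{The family and its displacement function}

Fix a small $c\ne0$, and put $D=1-c^2$, $l_1=(1+c)/2$, $l_2=(1-c)/2$. The other
parameters are $\nu=(p_1,b,q_0,q_1)$, $\beta$, $k$ and $\eps$. Throughout,
$(p_1,b)$ is close to $(1,1)$, $\beta$ is close to $0$ or to $\frac12$, and
$k\ge0$ and $\eps>0$ are small. Set
\begin{gather*}
 p_2=2-p_1,\qquad \gamma=2-b,\qquad m=1/b-\beta,\qquad l_3=k,\\
 \rho_i=p_i-\gamma l_i,\qquad r_i=\rho_i/p_i\quad(i=1,2),\qquad
 r_3=1/(1-\gamma\beta k).
\end{gather*}
Then $\rho_1+\rho_2=b$, and $\gamma,m,\rho_i,r_i$ are positive. We use the linear
forms
\begin{gather*}
 \sigma=x_1-x_2,\qquad n=(\rho_1x_1+\rho_2x_2)/b,\qquad \zeta=x_3-n,\qquad
 R=x_3-b\beta n,\\
 L_0=l_1x_1+l_2x_2,\qquad L=L_0+kx_3,
\end{gather*}
and the coordinates $(W,Z,\phi)$ defined by
\[
 \log x_1=r_1\phi+W/p_1,\qquad \log x_2=r_2\phi-W/p_2,\qquad
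 \log x_3=r_3(\phi+Z).
\]
Subscripts $W,Z,\phi$ denote partial derivatives, and
$\Delta=L_\phi=\sum r_il_ix_i>0$. Since $bn+\gamma L_0=p_1x_1+p_2x_2$, we have
\begin{equation}\label{eq:basic}
 b\,dn+\gamma\,dL_0=bn\,d\phi+\sigma\,dW .
\end{equation}
Our family is
\begin{equation}\label{eq:family}
 \dot W=\zeta+\frac{\eps\gamma}{b^2}\,\sigma,\qquad
 \dot Z=-m\sigma+\eps\gamma mq_0\zeta,\qquad
 \dot\phi=\frac{1+k-L}{\eps}-\frac\sigma b-q_1\zeta .
\end{equation}
The right sides are affine in $x$ and vanish at $\mathbf 1$. Hence
\eqref{eq:family} has the form \eqref{eq:lv} with $a_{ij}=r_il_j/\eps+O(1)$. All
entries are positive when $k>0$ and $\eps/k$ is small.

\paragraph{The slow center.}
The critical manifold of \eqref{eq:family} is $\Pi=\{L=1+k\}$. It is a graph over
$(W,Z)$, and it is normally attracting because $\Delta>0$. The reduced flow is
\begin{equation}\label{eq:reduced}
 \dot W=\zeta,\qquad\dot Z=-m\sigma,\qquad
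 \dot\phi=u:=-(L_W\zeta-m\sigma L_Z)/\Delta .
\end{equation}
Introduce $w=\log(x_1/x_2)$, $\xi=n/x_3$ and $z=x_3/L_0$, and define
\begin{gather}
 U(w)=\log\frac{n^bL_0^\gamma}{x_1^{p_1}x_2^{p_2}},\qquad
 V(\xi)=-b\log\xi-\frac{bm}\beta\log\frac{1-b\beta\xi}{1-b\beta},\notag\\
 \cH=U+V+\gamma(1+k)\log\frac{1+kz}{1+k}-\gamma k\log z .\label{eq:H}
\end{gather}
At $\beta=0$ we take the limit $V=b(\xi-1-\log\xi)$. On $\Pi$ and for
$\beta\neq0$, the function $\beta\cH$ equals $Z-bm(\log R-\phi)$ up to a
constant, and \eqref{eq:basic} gives $dR=R\,d\phi+x_3\,dZ-\beta\sigma\,dW$.
Therefore
\begin{equation}\label{eq:dH}
 d\cH=\frac bR\,(\zeta\,dZ+m\sigma\,dW)\qquad\text{on }\Pi\cap\{R>0\},
\end{equation}
and this extends to $\beta=0$ by continuity. So $\cH$ is a first integral of
\eqref{eq:reduced}. For $\beta\ge0$ it is proper on $\Pi\cap\{R>0\}$ by
\eqref{eq:H}. Its only critical point is the nondegenerate minimum
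$\cH(\mathbf 1)=0$. Every level $\cH=h>0$ is thus a closed orbit. Negative
$\beta$ will occur only as a small perturbation on a compact set.

\paragraph{The Melnikov function.}
By Fenichel's theorem \cite{Fenichel}, a compact part of $\Pi$ persists as a
locally invariant, normally attracting surface. This surface depends on
$\eps\ge0$ and on the other parameters with any prescribed finite smoothness.
Regard $\cH|_\Pi$ as a function of $(W,Z)$. Let $\cD(h)$ be its increment over
one turn on the perturbed surface, starting from the level $h$ on a transversal.
A simple zero of $\cD$ gives a hyperbolic limit cycle of \eqref{eq:family}. The
cycle is attracting if $\cD'<0$ and of saddle type if $\cD'>0$.

\begin{proposition}\label{prop:mel}
On compact intervals of $h>0$, and smoothly in $h$ and the parameters,
\begin{equation}\label{eq:disp}
 \cD=\eps\gamma bm\bigl(M+\eps M_2+O(\eps^2)\bigr),\qquad
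 M(h;\nu,\beta,k)=\oint_{\cH=h}\frac PR\,dt,
\end{equation}
where $P=u^2+q_1\zeta(u-\sigma/b)+q_0\zeta^2$ and $M_2$ does not depend on
$\eps$.
\end{proposition}

\begin{proof}
The perturbed surface is obtained from $\Pi$ by shifting $\phi$ by
$\delta=-\eps(u+\sigma/b+q_1\zeta)/\Delta+O(\eps^2)$. By \eqref{eq:dH},
\[
 \dot\cH=\frac{bm}R\Bigl[\delta\,(\sigma\zeta_\phi-\zeta\sigma_\phi)
 +\eps\gamma\bigl(q_0\zeta^2+\sigma^2/b^2\bigr)\Bigr]+O(\eps^2).
\]
The definitions and \eqref{eq:basic} give $\sigma_\phi=\sigma-\gamma L_W$ and
$\zeta_\phi=\zeta+\gamma\Delta/b-\gamma mL_Z$. Hence
$\sigma\zeta_\phi-\zeta\sigma_\phi=\gamma\Delta(\sigma/b-u)$, and the bracket
equals $\eps\gamma P+O(\eps^2)$.
\end{proof}

By \eqref{eq:dH}, $dt\,dh=(b/R)\,dW\,dZ$. Wedging with $d\log L$ shows that on
$\Pi$
\[
 dW\,dZ=\frac{p_1p_2\Delta}{br_3L}\,dw\,\frac{d\xi}\xi .
\]
For $\beta\ge0$ and a test function $\varphi$ we obtain
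\begin{equation}\label{eq:weak}
 \int_0^\infty M\varphi\,dh
 =\iint_{0<\xi<1/(b\beta)}\varphi(\cH)\,\Omega\,dw\,\frac{d\xi}\xi,
 \qquad \Omega=\frac{p_1p_2}{r_3}\,\frac{P\Delta}{R^2L}.
\end{equation}
Both $\cH$ and $\Omega$ are homogeneous of degree zero in $x$. We evaluate them
with the normalization $L_0=1$, so that $z=n/\xi$.

\paragraph{The Zeeman class.}
For small $\eps$, the matrix $A$ has one large positive eigenvalue and a nonreal
pair, so $\det A>0$. Setting $\dot x_i=0$ in \eqref{eq:family} on each axis gives
$\lambda_{12}>0>\lambda_{21}$, $\lambda_{31}>0>\lambda_{32}$ and
\begin{equation}\label{eq:invasion}
 \operatorname{sgn}\lambda_{13}=\operatorname{sgn}(\beta-\eps\kappa_1),\qquad
 \operatorname{sgn}\lambda_{23}=\operatorname{sgn}(-\beta-\eps\kappa_2),\qquad
 \kappa_i=\frac\gamma{b^2}\Bigl(\frac1{\rho_i}+bmq_0\rho_i\Bigr).
\end{equation}
In particular, the competitive systems with $\beta$ near $\frac12$ and $\eps$
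small are in class~26.

\subsection{A point where the Melnikov function vanishes identically}

Let $k=0$. Then $u=v\zeta$, where $v=-L_W/\Delta$ depends only on $w$. On $\Pi$
we have $dU=\sigma\,dW/n$ and $b\,dW=p_1p_2\Delta\,dw$. Put
\[
 f=v^2+q_1v+q_0,\qquad S=\frac{fn}\sigma,\qquad
 \psi(\xi)=\frac\zeta R=\frac{1-\xi}{1-b\beta\xi}.
\]
The term $\zeta\sigma$ in $P$ does not contribute to $M$, since
$\oint\sigma\,dW/R=-\oint(n/R)\,dV=0$. Thus
\begin{equation}\label{eq:conv}
 M(h;\nu,\beta,0)=\oint\psi\,S\,dU=\int f\,\cK(h-U)\,dW,\qquad
 \cK(t)=\psi(\xi_-(t))-\psi(\xi_+(t)).
\end{equation}
Here $\xi_-(t)<1<\xi_+(t)$ solve $V=t$, and $\cK(t)=0$ for $t\le0$. Since $\psi$
is decreasing, $\cK(t)>0$ for $t>0$.

We use $y=D\sigma/(4\Delta)$ as a coordinate in place of $w$. A linear form in
$x_1,x_2$ divided by $\Delta$ is affine in $y$, and $dy$ is a constant multiple
of $x_1x_2\Delta^{-2}dw$. Consequently $yS$ is a polynomial of degree at most
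three, and
\begin{equation}\label{eq:quartic}
 dU=\frac\sigma n\,dW=\frac{2Dy\,dy}{\widetilde Q(y)},
\end{equation}
where the quartic $\widetilde Q$ is a constant multiple of $x_1x_2nL/\Delta^4$.
For $p_1=b=1$ we find, on $\Pi$,
\begin{equation}\label{eq:base}
\begin{gathered}
 x_{1,2}=\frac{1\pm y}{1+cy},\qquad n=\frac{1-cy}{1+cy},\qquad
 \Delta=\frac D{2(1+cy)},\qquad v=-\frac{2(y+c)}D,\\
 U=U_0(y):=\log\frac{1-c^2y^2}{1-y^2},\qquad
 \widetilde Q=Q:=(1-y^2)(1-c^2y^2).
\end{gathered}
\end{equation}
Now take
\[
 \nu_*=\bigl(1,\ 1,\ -4/D,\ 2c/D-2/c\bigr).
\]
At this point $f=4y(1+cy)/(cD^2)$ and $S=S_*:=2(1-c^2y^2)/(cD^2)$. Both $S_*$
and $U_0$ are even, so
\begin{equation}\label{eq:vanish}
 M(h;\nu_*,\beta,0)=0\qquad\text{for all }h\text{ and }\beta.
\end{equation}

\paragraph{The functions obtained by perturbing $\nu_*$.}
With $\cK$ taken at $b=1$, put
\[
 \cI[g](h)=\oint\psi\,g\,dy=\int_{-1}^1g(y)\,\cK(h-U_0(y))\,dy,\qquad
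 N_g(s)=\int_{-1}^1g\,e^{-sU_0}\,dy .
\]
A hat will denote the Laplace transform in $h$. Then
$\widehat{\cI[g]}=\widehat\cK N_g$, so $\cI$ is injective on even functions.
Consider the five-dimensional space
\[
 \cV=\operatorname{span}\Bigl\{\frac1{1-y^2},\ \frac1{1-c^2y^2},\ 1,\
 y\artanh y,\ y\artanh cy\Bigr\}.
\]
Let $\ell$ be the linear functional with values $0,0,1,1,1/c$ on this basis. The
objects $\cV$, $\ell$ and $\cI$ depend only on $c^2$. Partial fractions give two
rules.
\begin{itemize}
\item[(R1)] If $T$ is an even polynomial of degree at most four, then
$T/Q\in\cV$ and $\ell(T/Q)=\lim_{y\to\infty}T/Q$.
\item[(R2)] If $T$ is an even polynomial of degree at most six, then
$g=y\int_0^yT/Q^2$ lies in $\cV$ and $\ell(g)=-\lim_{y\to\infty}y^2T/Q^2$.
\end{itemize}
For (R2) it suffices to check the four primitives $\artanh y$, $\artanh cy$,
$y/(1-y^2)$ and $y/(1-c^2y^2)$.

\begin{lemma}\label{lem:tangent}
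There is a linear isomorphism $\delta\nu\mapsto g$ from $\mathbb R^4$ onto
$\ker\ell$ such that $\partial_\nu M(\cdot\,;\nu_*,\beta,0)\,\delta\nu=\cI[g]$.
The derivative of $N(s):=\int fe^{-sU}dW$ in the direction $\delta\nu$ is
$N_g(s)$.
\end{lemma}

\begin{proof}
Change variable from $y$ to $t$ by $U(y)=U_0(t)$, and differentiate. Only the
even part of the integrand matters, and it is
$g=(\delta S)_{\rm odd}\,U_0'-S_*'\,(\delta U)_{\rm odd}$. The variation of $\cK$
multiplies an odd function and drops out.

The first term of $g$ is a combination of $1/Q$ and $y^2/Q$, so it lies in
$\ker\ell$ by (R1). By \eqref{eq:quartic}, the derivative of
$(\delta U)_{\rm odd}$ is $-2Dy(\delta\widetilde Q)_{\rm odd}/Q^2=O(y^{-4})$. So
the second term lies in $\ker\ell$ by (R2).

Varying $q_0,q_1$ leaves $U$ fixed and gives $\delta S=(a_0+a_1y)(1-cy)/y$ with
arbitrary $a_0,a_1$. Since $c\ne0$, this produces both $1/Q$ and $y^2/Q$.
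Finally, the logarithmic part of $\delta U$ is
$-2\,\delta p_1\artanh y-2\,\delta b\artanh cy$. The map therefore has rank four.
\end{proof}

For $\beta=\frac12$ the missing direction in $\cV$ is supplied by the
second-order term of \eqref{eq:disp}. The following lemma is proved in
Appendix~\ref{sec:second}.

\begin{lemma}\label{lem:second}
At $(\nu,\beta,k)=(\nu_*,\frac12,0)$ one has $\partial_kM=\cI[g_k]$ and
$M_2=\cI[g_\eps]$, where $g_k,g_\eps\in\cV$ and
\[
 \ell(g_k)=0,\qquad \ell(g_\eps)=-\frac{16}{cD^2}.
\]
\end{lemma}

\paragraph{The limit $c\to0$.}
A second basis of $\cV$ is
\[
 g_0=\frac1{1-y^2},\quad g_1=1,\quad g_2=y\artanh y,\quad
 g_3=\frac{y^2}{1-c^2y^2},\quad
 g_4=\frac3{2c^2}\Bigl(g_3-\frac yc\artanh cy\Bigr).
\]
It extends continuously to $c=0$, where $g_3=y^2$ and $g_4=y^4$. The values of
$\ell$ on it are $0,1,1,-c^{-2},-3c^{-4}$, so $\ker\ell$ tends to
$\operatorname{span}\{g_0,\dots,g_3\}$. Let
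$B(s)=\sqrt\pi\,\Gamma(s)/\Gamma(s+\frac12)$. At $c=0$ the five quotients
$N_{g_j}/B$ are
\begin{equation}\label{eq:moments}
 1,\quad\frac{2s}{2s+1},\quad\frac{2s}{(2s+1)(2s+2)},\quad
 \frac{2s}{(2s+1)(2s+3)},\quad\frac{6s}{(2s+1)(2s+3)(2s+5)}.
\end{equation}

\paragraph{The effect of $k$ on large orbits.}
Return to $c\neq0$, and let $\xi\to0$ and $k\to0$ with $kz=t$ fixed. Then
$\cH-U-V\to\gamma\log(1+t)$, and $\Omega$ tends to
\[
 \Omega^\infty(w,t)=\frac{p_1p_2\Delta_0}{1+t}
 \Bigl[\frac{v^2}{1+t/\Delta_0}+q_1v+q_0(1+t/\Delta_0)\Bigr].
\]
Here $\Delta_0$ is $\Delta$ at $k=0$, and $v$ is also taken at $k=0$. With
$[t^j]$ denoting a Taylor coefficient, define
\[
 \alpha_j(\nu)=\int_{\mathbb R}\bigl(ne^{-U/b}\bigr)^j\,
 [t^j]\bigl\{(1+t)^{-j\gamma/b}\,\Omega^\infty\bigr\}\,dw,\qquad j=1,2.
\]
At $\nu_*$ we have $ne^{-U}=e^\phi$ and $v\Delta_0\,dw=d\phi$, so the term
containing $q_1$ integrates to zero. By \eqref{eq:base}, as $c\to0$,
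\[
 \alpha_j(\nu_*)\to4\int_{-1}^1(1-y^2)^{j-1}\,[t^j]
 \Bigl\{(1+t)^{-j-1}\Bigl(\frac{y^2}{1+2t}-1-2t\Bigr)\Bigr\}\,dy .
\]
The Taylor coefficient is $-4y^2$ for $j=1$ and $16y^2$ for $j=2$. For small
$|c|$ and $\nu$ near $\nu_*$ we therefore have
\begin{equation}\label{eq:alpha}
 \alpha_1<0<\alpha_2 .
\end{equation}

\paragraph{Reading signs from the Laplace transform.}
Landau's theorem \cite[Ch.~II, \S5]{Widder} says that if a function eventually
has one sign, then the abscissa of convergence of its Laplace integral, when
finite, is a singular point of the transform. We use it as follows.

\begin{lemma}\label{lem:landau}
Suppose that the Laplace integral of a continuous function $\Phi$ converges
absolutely for large $s$, continues analytically along the half-line $s>s_0$, and
tends to $+\infty$ as $s\downarrow s_0$. Then $\Phi(h)>0$ for some arbitrarily
large values of $h$.
\end{lemma}

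\begin{proof}
Otherwise $\Phi\le0$ eventually. By Landau's theorem the integral converges for
all $s>s_0$, and it is then bounded above as $s\downarrow s_0$.
\end{proof}

Fix a smooth $\varphi\ge0$ with support in $[-1,1]$ and integral one. Write
$\widetilde\Phi(h)=\int_0^\infty\Phi(t)\varphi(t-h)\,dt$. If
$\widetilde\Phi(h)\ne0$, then $\Phi$ has the same sign at a point within distance
one of $h$. Derivatives of $\widetilde M$ with respect to the parameters may be
taken under the integral sign in \eqref{eq:weak}. By Fubini's theorem, their
two-sided Laplace transforms for large $s$ equal $\int\varphi(t)e^{st}dt$ times
the integral of the corresponding derivative of $e^{-s\cH}\Omega$. We refer to
the latter integral as the transform of that derivative of $M$.
Lemma~\ref{lem:landau} applies to it through $\widetilde M$.

\subsection{Choosing the parameters in class 26}

\paragraph{Five sign changes in $\cI[\cV]$.}
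For $b=1$ and $\beta=\frac12$ we have $V=-\log\xi(2-\xi)$ and
\[
 \cK(t)=4e^t\sqrt{1-e^{-t}},\qquad
 \widehat\cK(s)=\frac{2\sqrt\pi\,\Gamma(s-1)}{\Gamma(s+\frac12)}.
\]
First let $c=0$. By \eqref{eq:moments}, the transforms of the functions $\cI[g]$
with $g\in\operatorname{span}\{g_0,\dots,g_4\}$ are exactly
\[
 \Theta(s)\,\frac{T(s)}{s^2(s-1)},\qquad
 \Theta(s)=\frac{\Gamma(s+1)^2}{(s+1)\,\Gamma(s+\frac12)\,\Gamma(s+\frac72)},
\]
where $T$ is any polynomial of degree at most four.

Start with the function whose transform is $\Theta$. Since $\Theta>0$ for
$s>-\frac12$, this function is positive at some point $h_1$. The transform
changes sign at $s=-\frac12$ and tends to $-\infty$ as $s\downarrow-1$. By
Lemma~\ref{lem:landau}, the function is negative at some $h_2>h_1$.

Now add, one after another, the functions with transforms
\[
 \frac{\delta_1\Theta}s,\qquad-\frac{\delta_2\Theta}{s^2},\qquad
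 \frac{\delta_3\Theta}{s^2(s-1)},\qquad-\frac{\delta_4s^2\Theta}{s-1}.
\]
Each $\delta_i>0$ is taken so small that the signs already obtained persist. By
Lemma~\ref{lem:landau}, the first three steps give points $h_3<h_4<h_5$ beyond
$h_2$ with signs $+,-,+$. After the fourth step the transform is negative for
large $s$. Since the function is positive at $h_1$, it must be negative at some
$h_0<h_1$.

These six signs persist for small $|c|$. We fix such a value $|c|>0$ for which
\eqref{eq:alpha} holds with either sign of $c$. We then have $g\in\cV$ such that
$\cI[g]$ has signs $-,+,-,+,-,+$ at $h_0<\dots<h_5$. After a small change of $g$
we may assume $\ell(g)\ne0$. Finally, we choose the sign of $c$ so that
$\ell(g_\eps)$ in Lemma~\ref{lem:second} has the same sign as $\ell(g)$.

\paragraph{Two more sign changes.}
By Lemmas~\ref{lem:tangent} and~\ref{lem:second}, there is $\nu_1\in\mathbb R^4$
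such that
\[
 \Phi_\beta:=\frac d{dk}\Big|_{k=0}M(\cdot\,;\nu_*+k\nu_1,\beta,k)
\]
vanishes identically for $\beta=\frac12$. Put
\[
 \Psi_1=\partial_\beta\Phi_\beta\big|_{\beta=1/2},\qquad
 \Psi_2=\frac12\,\frac{d^2}{dk^2}\Big|_{k=0}M(\cdot\,;\nu_*+k\nu_1,\tfrac12,k).
\]

\begin{lemma}\label{lem:poles}
For $j=1,2$, the transform $\widehat\Psi_j$ is analytic for $s>j$. As
$s\downarrow j$, the products $(s-1)^2\widehat\Psi_1(s)$ and
$(s-2)\widehat\Psi_2(s)$ have positive limits.
\end{lemma}

\begin{proof}
Use $\tau=b\beta\xi\in(0,1)$ as the integration variable in \eqref{eq:weak}, and
put $a=1/\beta-b$. Then $e^{-sV}$ is a positive multiple of
$\tau^{sb}(1-\tau)^{sa}$, and $z=b\beta n/\tau$. The function $(1-\tau)^2\Omega$
is a quadratic polynomial in $\tau$, with coefficients that depend smoothly on
$x_1/L_0$, on $kz$ and on the parameters. Hence the $j$th derivative of
$e^{-s\cH}\Omega$ along $k\mapsto(\nu_*+k\nu_1,\beta,k)$, at $k=0$, is a finite
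sum of terms
\[
 C(w,s)\,e^{-sU}\,\tau^{s+i}(1-\tau)^{sa-2}\log^{i'}\!\tau\,\log^{i''}(1-\tau),
 \qquad i\ge i'+i''-j .
\]
Here $i,i',i''$ are integers with $i',i''\ge0$, and $C$ is entire in $s$ and of
polynomial growth in $w$.

Integrate against $dw\,d\tau/\tau$. In $\operatorname{Re}s>0$, the end $\tau=0$
can produce poles only at $s=1,\dots,j$, and the end $\tau=1$ only at $s=1/a$.
The terms with $i=-j$ contain no logarithm. They arise when all $j$ derivatives
fall on the explicit factor $k$ in $kz$. So the end $\tau=0$ produces a simple
pole at $s=j$ whose residue is a positive multiple of $\alpha_j$. Since $a=1$ for
$\beta=\frac12$, the claim for $\Psi_2$ follows from \eqref{eq:alpha}.

For $j=1$, the factor $\log(1-\tau)$ only multiplies the undifferentiated
integrand. The $w$-integral of that integrand is a combination of
$\int S_*e^{-sU}dU$ and $\int e^{-sU}dU$, and both vanish. Therefore
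\[
 \widehat\Phi_\beta(s)=\frac{C_1(\beta)}{s-1}+\frac{C_2(\beta)}{s-\beta/(1-\beta)}
 +\text{a function holomorphic in }\operatorname{Re}s>0,
\]
smoothly in $\beta$, and $C_1<0$ by \eqref{eq:alpha}. Since $\Phi_{1/2}=0$, we
have $C_2(\frac12)=-C_1(\frac12)>0$. Differentiation in $\beta$ gives
$(s-1)^2\widehat\Psi_1\to4C_2(\frac12)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:26}]
The transform of $\cI[g]$ is analytic for $s>1$ and has at most a simple pole at
$s=1$. Choose first $\theta_1>0$ and then $\theta_2>0$ sufficiently small. By
Lemmas~\ref{lem:landau} and~\ref{lem:poles},
\[
 \Phi=\cI[g]-\theta_1\Psi_1+\theta_2\Psi_2
\]
has signs $-,+,-,+,-,+,-,+$ at eight points $h_0<\dots<h_7$. Apply Sard's theorem
to $\Phi/\cI[g_0]$, noting that $\cI[g_0]>0$. After adding a small multiple of
$g_0$ to $g$, which does not change $\ell(g)$, all zeros of $\Phi$ in $[h_0,h_7]$
are simple.

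Let $C=\ell(g)/(\theta_2\ell(g_\eps))>0$. By Lemma~\ref{lem:tangent} there is
$\nu_2$ with $\partial_\nu M\,\nu_2=\cI[g/\theta_2-Cg_\eps]$. Take
\[
 \nu=\nu_*+k\nu_1+k^2\nu_2,\qquad \beta=\tfrac12-k\theta_1/\theta_2,\qquad
 \eps=Ck^2 .
\]
By \eqref{eq:disp} and \eqref{eq:vanish},
$\cD/(\eps\gamma bmk^2)\to\Phi/\theta_2$ in $C^1[h_0,h_7]$ as $k\downarrow0$.
For small $k>0$, the function $\cD$ therefore has seven simple zeros, four with
$\cD'>0$ and three with $\cD'<0$. The matrix is positive because $\eps/k\to0$,
and it is in class~26 by \eqref{eq:invasion}.
\end{proof}

\subsection{Choosing the parameters in class 28}

In this subsection $\beta=0$ until the last step. The Melnikov function alone
will have six sign changes.

\paragraph{The case $k=0$.}
Formula \eqref{eq:conv} expresses $M$ as the convolution of $\cK$ with
$S(y_+(t))-S(y_-(t))$, where $y_-<0<y_+$ solve $U=t$. This last function differs
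from a constant by $O(t^{-1/2}e^{-t/2})$, uniformly for $\nu$ near $\nu_*$. Its
Laplace transform is
\[
 N(s)=N_{-1}s^{-1}+N_0+N_1s+N_2s^2+\cdots,
\]
and the coefficients are smooth in $\nu$. At the two ends of the range of $w$ we
have $v=-1/\rho_1$ and $v=1/\rho_2$, so
\begin{equation}\label{eq:Nminus}
 N_{-1}=q_0+\frac1{\rho_1\rho_2}.
\end{equation}

For small $|c|$, the numbers $N_{-1},N_0,N_1,N_2$ are local coordinates for $\nu$
centered at $\nu_*$. By Lemma~\ref{lem:tangent}, it suffices to check at $c=0$
that these four Laurent coefficients of $N_g$ determine
$g\in\operatorname{span}\{g_0,\dots,g_3\}$. This holds by \eqref{eq:moments},
because $N_g$ is an arbitrary cubic times the function
$B(s)/((2s+1)(2s+2)(2s+3))$, which has a simple pole at $0$. We fix such a $c$,
with \eqref{eq:alpha} valid.

Here $\cK=\xi_+-\xi_-$ and $\xi_\pm'=\xi_\pm/(b(\xi_\pm-1))$. As $h\to\infty$,
\[
 \cK\sim h/b,\qquad \cK'\to1/b,\qquad\cK''\sim-h^{-2},\qquad\cK'''=O(h^{-3}).
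\]
Taylor's formula in the convolution gives, uniformly in $\nu$,
\begin{equation}\label{eq:tail}
 M(h;\nu,0,0)=N_{-1}\int_0^h\cK+N_0\cK(h)+N_1\cK'(h)+N_2\cK''(h)+O(h^{-3}).
\end{equation}

\paragraph{The case $k>0$.}
The parameter $k$ adds a negative term that at first grows exponentially in $h$.
Much farther out, the sign is again governed by $N_{-1}$.

\begin{lemma}\label{lem:k}
Let $\beta=0$, let $\nu$ be near $\nu_*$, and let $k>0$ be small.
\begin{enumerate}
\item[\textup{(a)}] There is a continuous function $\alpha(\nu)>0$ such that,
uniformly for $h\ge2$,
\[
 \widetilde M(h;\nu,0,k)=\widetilde M(h;\nu,0,0)-\alpha ke^{h/b}
 +O\bigl(kh^5+k^2e^{2h/b}\bigr).
\]
\item[\textup{(b)}] If $N_{-1}>0$, then $M(h;\nu,0,k)>0$ for some arbitrarily
large values of $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use \eqref{eq:weak} with the test function $\varphi(\cdot-h)$. For all small
$k\ge0$, the integrand is supported in a region $U+V\le h+O(1)$. In this region
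$|w|+\xi=O(h)$ and $\xi^{-1}=O(e^{(h-U)/b})$, and its measure is $O(h^2)$. The
second $k$-derivative of the integrand is
$O(\xi^{-2}+\xi^2(1+\log^2\xi))$, which integrates to $O(e^{2h/b})$. At $k=0$,
the first derivative differs by $O(h^3)$ from
\[
 \frac n\xi\,\partial_t\Big|_{t=0}
 \Bigl[\varphi\bigl(U-b-b\log\xi+\gamma\log(1+t)-h\bigr)\,\Omega^\infty(w,t)\Bigr].
\]
The integral of this expression over all $w$ and $\xi$ is
$b^{-1}e^{1+h/b}\alpha_1\int\varphi(t)e^{t/b}dt$. The part outside the region
contributes $O(1)$. Now use $\alpha_1<0$.

(b) Fix $k$. For $\xi\le2$ the function $\Omega$ is bounded, so this range
contributes $O(s^{-2})$ to $\widehat M(s)$ as $s\downarrow0$. For $\xi\ge2$ we
have, uniformly in $w$,
\[
 \cH=U+b\xi+O(\log\xi),\qquad
 \Omega\,dw=\bigl[\xi^2(bf+q_1\sigma/n)+O(\xi)\bigr]dW .
\]
Since $\int e^{-sU}\sigma\,dW/n=0$, it follows that
$s^3\widehat M(s)\to N_{-1}/b$ as $s\downarrow0$. Apply Lemma~\ref{lem:landau}.
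\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:28}]
Fix a small $N_2>0$, and first let $N_{-1}=N_0=N_1=0$ and $k=0$. Then
$\widehat M=\widehat\cK N$ is positive for small $s>0$, so $M(h_1)>0$ for some
$h_1$. By \eqref{eq:tail}, $M(h_2)<0$ for some $h_2>h_1$.

For large $X$, keep $N_2$ and set
\[
 N_1=2X^{-1},\qquad N_0=-9X^{-2},\qquad N_{-1}=18X^{-3},\qquad
 k=X^{-1/2}e^{-X/b}.
\]
The signs at $h_1$ and $h_2$ persist. By \eqref{eq:tail} and
Lemma~\ref{lem:k}(a), as $X\to\infty$,
\[
 bX\,\widetilde M(tX)\to(3t-1)(3t-2)\quad(0<t<1),\qquad
 X^{1/2}\,\widetilde M(X)+\alpha\to0 .
\]
Fix a large $X$. Then $M$ has signs $+,-,+,-$ at points near $X/6$, $X/2$, $5X/6$
and $X$. By Lemma~\ref{lem:k}(b), it is positive again farther out. Altogether
$M$ has signs $+,-,+,-,+,-,+$ at seven successive points.

The function $M$ is affine in $q_0$, with the positive coefficient
$\oint\zeta^2dt/R$. By Sard's theorem, a small change of $q_0$ makes its zeros
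simple while keeping these signs and $N_{-1}>0$.

Finally, let $\beta=\eps(\kappa_1^0-\kappa_2^0)/2$, where $\kappa_i^0$ is the
value of $\kappa_i$ at $\beta=0$. As $\eps\downarrow0$, the quotient
$\cD/(\eps\gamma bm)$ tends to $M(\cdot\,;\nu,0,k)$ in $C^1$ on compact
intervals. For small $\eps$ the matrix is positive, and there are six hyperbolic
cycles, three of each type. By \eqref{eq:Nminus},
$\kappa_1^0+\kappa_2^0=\gamma N_{-1}/b>0$. Both $\beta-\eps\kappa_1$ and
$-\beta-\eps\kappa_2$ equal $-\eps(\kappa_1^0+\kappa_2^0)/2+O(\eps^2)$, so
$\lambda_{13},\lambda_{23}<0$ by \eqref{eq:invasion}. By \eqref{eq:class}, the
system is in class~28.
\end{proof}

\section{The limit-cycle problem across Zeeman's classes}

\paragraph{1. Lower bounds.}
Table~\ref{tab:classes} compares Theorems~\ref{thm:26} and~\ref{thm:28} with the
bounds tabulated in \cite{WSD}. Each theorem also gives a proof of the
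Gyllenberg--Yan conjecture that does not rely on a computer. Our cycles do not
bifurcate from the equilibrium, so they give no new bound on its local cyclicity.

\begin{table}[htbp]
\centering\small
\caption{Lower bounds for the number of coexisting limit cycles.}
\label{tab:classes}
\begin{tabular}{@{}lcccccc@{}}
\toprule
Class & 26 & 27 & 28 & 29 & 30 & 31\\
\midrule
Bound listed in \cite{WSD} & 5 & 9 & 5 & 6 & 3 & 3\\
With Theorems~\ref{thm:26} and~\ref{thm:28} & \textbf{7} & 9 & \textbf{6} & 6 & 3 & 3\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{2. Questions left open.}
We do not know whether any system \eqref{eq:lv} has ten limit cycles. The
question in \cite{WSD} of whether classes~30 and~31 admit five cycles also
remains open.

\appendix
\section{The second-order computation}\label{sec:second}

We prove Lemma~\ref{lem:second} by reducing the slow flow to a predator--prey
system of Gause type and comparing it with a reversible one. Let $\nu=\nu_*$,
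$\beta=\frac12$ and $\mu=k+\eps$. We work on a compact set and, unless stated
otherwise, modulo $O(\mu^3)$.

\paragraph{Normalization.}
Put $\eta=\dot W$ and $\vartheta=r_3\eps q_0/2$. Replace $n,\sigma,L,k,\eps$,
respectively, by
\[
 n-\eps\sigma,\quad r_3(1+\eps^2q_0)\sigma,\quad
 \frac{L_0+k(n-\eps\sigma)+\eps(1-\eps q_1)\sigma}{1+k},\quad
 \frac{k+\eps q_1}{1+k},\quad\frac\eps{1+k}.
\]
Now $n,\sigma,L$ are linear forms in $x_1,x_2$ alone, within $O(\mu)$ of those
used in \eqref{eq:base}. System \eqref{eq:family} becomes
\begin{equation}\label{eq:norm}
 x_3=n+\eta,\qquad
 \frac d{dt}\bigl(\log x_3-r_3\phi-\vartheta W\bigr)=-\frac\sigma2,\qquad
 L+k\eta+\eps\dot\phi=1 .
\end{equation}
Define $\Delta,v,y$ from the new forms as before, and let $\phi_0(W)$ solve
$L=1$, so that $\phi_0'=v$. The second equality in \eqref{eq:quartic} remains
valid. In the next two paragraphs, coefficients are evaluated at $\phi=\phi_0$
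and a prime means $d/dW$. By \eqref{eq:basic},
\[
 n_\phi=n-\Delta,\qquad n_W=\sigma_\phi=\sigma+v\Delta,
\]
up to linear forms with coefficients $O(\mu)$. Hence \eqref{eq:norm} gives
$\dot\eta=-\frac12n\sigma-\frac32\sigma\eta+v\eta^2+O(\mu)$ on the slow manifold.

Put $\chi=k+\eps v$ and $\omega=-\chi/\Delta$. The symbol $\langle2\rangle$ stands
for any polynomial in $y$ of degree at most two with coefficients $O(\mu^2)$. In
particular, $\omega$ times a linear form with coefficients $O(\mu)$ is
$\langle2\rangle$.

\paragraph{Reduction to Gause form.}
On the slow manifold, $\delta=\phi-\phi_0$ satisfies
\[
 \Delta\delta+\tfrac12L_{\phi\phi}\delta^2=L-1
 =-\chi\eta-\eps(\omega'\eta^2+\omega\dot\eta).
\]
Thus $\delta=\omega_0+\omega_1\eta+\omega_2\eta^2$, where
\[
 \omega_0=\frac{\eps\omega n\sigma}{2\Delta},\qquad
 \omega_1=\omega+\frac{3\eps\omega\sigma}{2\Delta},\qquad \omega_2=O(\mu^2).
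\]
The relation $n_\phi=n-\Delta$ gives
\[
 n(\phi_0+\delta)\,e^{-r_3\delta}=n-(L-1)+\tfrac12\Delta\delta^2+\langle2\rangle\eta .
\]
Hence $x_3e^{-r_3\delta}=\sum_{j=0}^3A_j\eta^j$ and
$\sigma(\phi_0+\delta)=\sum_{j=0}^2B_j\eta^j$, where $A_3,B_2=O(\mu^2)$ and
\begin{gather*}
 A_0=n\bigl(1-\tfrac12\eps\omega\sigma\bigr),\qquad
 A_1=1+\chi-\omega_0+\langle2\rangle,\qquad
 A_2=-r_3\omega_1+\eps\omega'+\eps v\omega-\tfrac12\chi\omega,\\
 B_0=\sigma+\sigma_\phi\omega_0,\qquad B_1=\sigma_\phi\omega_1 .
\end{gather*}
Set
\begin{gather*}
 \Lambda=B_1+B_0A_2/A_1=-v\chi+\eps\sigma(\omega'+3v\omega)+\langle2\rangle,\\
 Y=x_3\,e^{-r_3\phi-\vartheta W+\frac12\int_0^W\Lambda},\qquad
 F=A_0\,e^{-r_3\phi_0-\vartheta W+\frac12\int_0^W\Lambda},\qquad
 G=1+\int_0^WF\,\frac{B_0A_1}{A_0}.
\end{gather*}
Then $\dot Y/Y=-\frac12(\sigma(\phi_0+\delta)-\Lambda\eta)$. The quantity
$\varkappa=A_0(Y/F-1)=A_1\eta+A_2\eta^2+A_3\eta^3$ satisfies
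\[
 \sigma(\phi_0+\delta)\,\varkappa/\eta=B_0A_1+\Lambda\varkappa+O(\mu^2)\,\varkappa^2,
\]
where the last coefficient depends only on $W$. So the orbits obey
\begin{equation}\label{eq:gause}
 2(Y-F)\,d\log Y+dG+J(W)\,(Y-F)^2\,dW=0,\qquad J=O(\mu^2).
\end{equation}

\paragraph{The ratio $\cR=dF/dG$.}
The formulas above give
\begin{align}
 \frac{F'}F&=\frac{n'}n-r_3v-\vartheta-\tfrac12v\chi
 +\tfrac12\eps\omega(3v\sigma-\sigma')+\langle2\rangle,\label{eq:F}\\
 \frac{G'}F&=\frac\sigma n\bigl(1+\chi+\tfrac12\eps\omega vn+\langle2\rangle\bigr).
 \label{eq:G}
\end{align}
Here $n'=n_W+vn_\phi$ and $\sigma'=\sigma_W+v\sigma_\phi$. It follows that $\cR$
is a combination of $y^{-1},1,y,y^2,y^3$, equal to $1$ at $\mu=0$.

Write $\Upsilon=c\eps^2y^3/D^3$. By \eqref{eq:base}, the leading terms as
$y\to\infty$ are
\[
 n\sim-1,\qquad\sigma\sim2/c,\qquad v\sim-2y/D,\qquad \sigma'\sim v\sigma/2,\qquad
 \eps\omega v\sim-8\Upsilon .
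\]
Three terms in the quotient of \eqref{eq:F} by \eqref{eq:G} reach degree three:
\[
 \frac{n\eps\omega(3v\sigma-\sigma')}{2\sigma}\sim10\Upsilon,\qquad
 -\frac{\eps\omega vn}2\sim-4\Upsilon,\qquad
 \frac{nv\chi^2}{2\sigma}\sim2\Upsilon .
\]
So the cubic term of $\cR$ is $8\Upsilon$. To first order in $\mu$, the quadratic
term comes from $-nv\chi/(2\sigma)$ and equals $c\eps y^2/D^2$.

\paragraph{The displacement.}
Define a coordinate $t=y+O(\mu)$ by $G=e^{U_0(t)}$. Let $F_{\rm o}$ and
$\cR_{\rm o}$ be the odd parts of $F$ and $\cR$ as functions of $t$, so that
$dF_{\rm o}=\cR_{\rm o}\,dG$. Without $F_{\rm o}$ and $J$, equation
\eqref{eq:gause} is symmetric under $t\mapsto-t$ and its orbits are closed. The
leading term of $\cD$ is therefore the first-order effect of $F_{\rm o}$ and $J$,
evaluated at $\mu=0$. There $F=G=e^{U_0}$ and $e^\cH=Y^2/(2Y-F)$, so this term is
\[
 \oint\frac{dF_{\rm o}-J\,(Y-F)^2\,dW}{2Y-F}.
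\]
On the level $h$ we have $(Y-F)^2/(2Y-F)=e^h-F(W)$, so $J$ contributes nothing.
Also $F/(2Y-F)=1-\psi$. Hence, for $j=1,2$,
\begin{equation}\label{eq:Dodd}
 \cR_{\rm o}=O(\mu^j)\quad\Longrightarrow\quad
 \cD=-\cI[\cR_{\rm o}U_0']+O(\mu^{j+1}),\qquad U_0'=2Dy/Q .
\end{equation}

By \eqref{eq:disp} and \eqref{eq:vanish}, $\cD=O(\mu^2)$. Since $\cI$ is
injective on even functions, \eqref{eq:Dodd} with $j=1$ shows that
$\cR=\text{const}+c\eps y^2/D^2+O(\mu^2)$. In particular, $F$ is even in $t$ up
to $O(\mu^2)$.

Let $U_1(y)$ be the odd part, in $y$, of the first-order term of $\log F$. The
even part of $y-t$ is then $-U_1/U_0'+O(\mu^2)$. Writing $\cR_{\rm odd}$ for the
odd part of $\cR$ in $y$, we obtain
\begin{equation}\label{eq:Ro}
 \cR_{\rm o}U_0'=\cR_{\rm odd}U_0'-\frac{2c\eps}{D^2}\,yU_1 .
\end{equation}
By \eqref{eq:G} and \eqref{eq:quartic},
$d\log F=\cR(1+\chi)\,2Dy\,dy/\widetilde Q$ to first order. Therefore
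\[
 \frac{dU_1}{dy}=-\frac{4\eps y^2}Q-\frac{2Dy\,\widetilde Q_{\rm odd}}{Q^2}+O(\mu^2).
\]
Rule (R2) gives $yU_1\in\cV$ and $\ell(yU_1)=4\eps/c^2$. By rule (R1), the
function \eqref{eq:Ro} lies in $\cV$, and
\[
 \ell(\cR_{\rm o}U_0')
 =\frac{8c\eps^2}{D^3}\cdot\frac{2D}{c^2}-\frac{2c\eps}{D^2}\cdot\frac{4\eps}{c^2}
 =\frac{8\eps^2}{cD^2}.
\]
Modulo $O(\mu^3)$, this value is unchanged on returning to the original $k$ and
$\eps$. In those parameters \eqref{eq:disp} reads
$\cD=\frac12(\eps k\,\partial_kM+\eps^2M_2)+O(\mu^3)$. Comparing the coefficients
of $\eps k$ and $\eps^2$ with \eqref{eq:Dodd} proves Lemma~\ref{lem:second}.\qed

\end{document}
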